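# Scaling limit of the fundamental diagram of non-Markovian exclusion processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exclusion processes driven by renewal clocks model transport with non-exponential waiting times. Their stationary states are unknown, and their current-density relation has so far been described by approximations and simulations. We prove that for clocks attached to sites this relation exists and is concave, and we derive its scaling limit as the standard deviation $\chi$ of the waiting time tends to zero. The limit is universal and is given by a last-passage problem for Brownian local times. The waiting time law enters through one scale, $g\chi^{-2/3}$, where $g$ is the mean absolute difference of two independent waiting times. This proves the exponent $1/3$ proposed by Khoromskaia, Harris and Grosskinsky. It also shows that no finite set of moments determines the amplitude, and that their Gibbs approximation has the wrong limiting shape.

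## 1. Introduction

In the totally asymmetric simple exclusion process (TASEP), particles on a one-dimensional lattice jump to the right when a clock ticks and the target site is empty [1, 2]. Its fundamental diagram is the stationary current $j$ as a function of the density $\rho$. For unit-rate Poisson clocks, $j(\rho)=\rho(1-\rho)$.

Much less is known for general renewal clocks. Heavy-tailed waiting times produce condensation [3]. Versions with open boundaries [4] and with two species [5] have also been studied, largely by simulation.

The closest work to ours is that of Khoromskaia, Harris and Grosskinsky [6], who considered site-based clocks with waiting time $T$ of mean one and variance $\chi^2$. They argued that $j(\rho)\to2\min\{\rho,1-\rho\}$ as $\chi\to0$, and approximated the stationary state by a nearest-neighbour Gibbs measure. By analogy with Kardar–Parisi–Zhang (KPZ) scaling they proposed a relation equivalent to $1-j(1/2)\propto\chi^{1/3}$. They concluded that three moments of $T$ determine the diagram to a good approximation, and that two suffice near the deterministic limit. These claims rest on heuristics and numerical fits. We know of no proof of them, or of the existence of $j$.

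Our main result is that, uniformly in $\rho$ as $\chi\to0$,

$$
j(\rho)=1-\kappa\,\Phi\Big(\frac{1-2\rho}{\kappa}\Big)+o(\kappa),\qquad \kappa=\frac{\mathbb E|T-T'|}{2\chi^{2/3}} . \tag{1}
$$

Here $T'$ is an independent copy of $T$, and the function $\Phi$ does not depend on the waiting time law. We characterize $\Phi$ by a variational problem and prove that $\Phi(u)-|u|$ decays like $u^{-2}$. We do not obtain it in closed form. The result covers the delayed exponential, Gamma and Pareto families of [6].

Informally, the mechanism is as follows. Neighbouring clocks usually tick alternately, and current is lost when they fail to do so. During a time $t$ this happens at a fraction $\chi\sqrt t$ of the bonds, about $\sqrt t$ times at each. The disturbances travel at speed of order one, so those from different bonds meet when $t\cdot\chi\sqrt t\approx1$. The loss per unit time is then $t^{-1/2}\approx\chi^{1/3}$.

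Several ideas come from a broader context. Seppäläinen [7] used variational formulae to construct the current without knowing the invariant measures. Combining concentration with approximate additivity goes back to first-passage percolation [8, 9]. Our limit resembles Hammersley's longest-chain problem [10], with local times in place of Poisson points. Level crossings of a random walk are known to converge to Brownian local time, with the mean absolute step as a prefactor [11, 12]. Renewal clocks have also been treated rigorously for the contact process [13]. Section 2 sets up the model, section 3 contains the results and their proofs, and section 4 discusses their scope.

## 2. Definitions and notation

The lattice is $\mathbb Z$ or a torus of $L$ sites, with occupation numbers $\eta_x\in\{0,1\}$. Each site carries an independent stationary renewal process of ticks $\dots<\tau_x^0\le0<\tau_x^1<\dots$. At a tick of clock $x$, a particle at $x$ moves to $x+1$ if that site is empty.

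We write the waiting time as $T=1+\chi Z>0$, where $Z$ has mean zero and variance one. The residual lifetime $T_r$, distributed as $\tau_x^1$, has density $\mathbb P(T>t)\le1$ and mean $\langle T_r\rangle=(1+\chi^2)/2$. We assume throughout that

$$
Z\text{ has a density bounded by }K,\qquad \mathbb E|Z|^3\le K . \tag{2}
$$

Constants $c,C>0$ may depend on $K$ but not on $\chi$. The Gini mean difference and the associated scale are

$$
g=\mathbb E|T-T'|,\qquad \kappa=\tfrac12\,g\,\chi^{-2/3}. \tag{3}
$$

By Cauchy–Schwarz, $\mathbb E|Z|\ge1/K$. Hence $\chi/K\le g\le\min\{\sqrt2\chi,2\}$, so $\kappa\asymp\chi^{1/3}$ and $\chi\le2K$. It follows that $\mathbb ET^3\le C$ and $\mathbb P(T>1/2)\ge c$. The number $\nu_x(I)$ of ticks in an interval of length $|I|\ge1$ therefore satisfies

$$
\mathbb P\big(\nu_x(I)\ge C|I|+k\big)\le e^{-ck}. \tag{4}
$$

A *regular family* is a sequence of laws with $\chi\to0$ that satisfy (2) with a common $K$ and have $\limsup\mathbb E|Z|^p<\infty$ for every $p$. The three families of [6] are regular:

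- delayed exponentials, $T=\delta+(1-\delta)E$ with $E$ standard exponential and $\delta\to1$, where $g=\chi=1-\delta$;
- Pareto laws, $T=\delta e^{(1-\delta)E}$ with $\delta\to1$, where $g/\chi\to1$;
- Gamma laws with shape parameter $\chi^{-2}$, where $g/\chi\to2/\sqrt\pi$.

For $N$ particles on the torus, let $J_L(t)$ be the number of jumps per site up to time $t$. The current is

$$
j(L,N)=\lim_{t\to\infty}J_L(t)/t . \tag{5}
$$

To define the limit model, let $\mathbb W$ be the measure of two-sided standard Brownian motion with $B(0)$ distributed according to Lebesgue measure. It is invariant under time shifts. Take a Poisson process $\{(y_i,B_i)\}$ with intensity $dy\otimes\mathbb W$. On the space-time line $y=y_i$ place the local time $\Lambda_i$ of $B_i$ at zero, normalized as an occupation density. Only finitely many lines carry mass in a bounded region. Define

$$
\mathcal L(\gamma)=\sum_i\Lambda_i\{r:\gamma(r)=y_i\},\qquad
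\Gamma^u(a)=\sup_\gamma\{\mathcal L(\gamma)+u\gamma(a)\}, \tag{6}
$$

where $\gamma:[0,a]\to\mathbb R$ ranges over 1-Lipschitz paths with $\gamma(0)=0$.

We will use the local limit theorem of [14, Theorem 1.1]. Consider i.i.d. variables with mean zero, variance one, density at most $M$ and third absolute moment $\beta_3$. The density $p_n$ of their normalized sum satisfies

$$
\sup|p_n-\varphi|\le CM^2\beta_3/\sqrt n , \tag{7}
$$

where $\varphi$ is the standard normal density.

## 3. Main results

We first construct the fundamental diagram, without assuming that $\chi$ is small.

**Theorem 1.** *Under (2), the limit (5) exists almost surely, is deterministic and does not depend on the initial configuration. There is a continuous concave function $j$ with $j(\rho)=j(1-\rho)$ and $0\le j(\rho)\le\min\{\rho,1-\rho\}/\langle T_r\rangle$ such that*

$$
|j(L,N)-j(N/L)|\le C\chi^{-2}L^{-1/15}. \tag{8}
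$$

*Proof.* **Heights and paths.** Introduce heights with $h_x-h_{x-1}=1-2\eta_x$, where $h_x$ rises by two at each jump from $x$. A tick of clock $x$ acts as

$$
h_x\mapsto\min\{h_{x-1},h_{x+1}\}+1 . \tag{9}
$$

We apply this rule to arbitrary real 1-Lipschitz profiles. It preserves that class, preserves order and commutes with adding constants. It raises $h_x$ by an amount in $[0,2]$.

Put $m=1-2\rho$. Let $H_x(r,t)$ be the growth of $h_x$ during $(r,t]$ when $h_y=my$ at time $r$. Then $0\le H_x\le2\nu_x(r,t]$ and $|H_x-H_{x+1}|\le2$. On $\mathbb Z$ write $F(t)=\mathbb EH_0(0,t)$.

A *tick path* from $(x_0,r)$ is a nearest-neighbour sequence $x_0,x_1,\dots$ together with times $r_k$. Here $r_0$ is the first tick of $x_0$ after $r$, and $r_k$ is the first tick of $x_k$ after $r_{k-1}$. Step $k$ takes place at time $r_{k-1}$. Backward tick paths are defined in the same way with time reversed. Iterating (9) gives

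$$
H_x(r,t)=\min\{n+m(x_n-x)\}, \tag{10}
$$

where the minimum is over backward tick paths from $(x,t)$, and $n$ is the number of steps made in $(r,t]$.

No tick path covers a distance $d$ faster than the straight one, which takes a sum of $d$ independent copies of $T_r$. This sum is at most $t$ with probability at most $t^d/d!$. So, except with probability $2(e/3)^{3t}$, all paths from a given point stay within distance $3t$ for time $t$. On this event, cutting paths at times $0=t_0<\dots<t_k=t$ gives

$$
\sum_i\min_{|y|\le3t}H_y(t_{i-1},t_i)\le H_0(0,t)\le\sum_i\max_{|y|\le3t}H_y(t_{i-1},t_i). \tag{11}
$$

**Mixing of one clock.** We claim that the joint law of a clock on $(-\infty,0]$ and on $[r,\infty)$ is within total variation distance $C\chi^{-4}r^{-2}$ of the product law. We follow the usual renewal coupling [15] and keep track of $\chi$.

Let $v_0=C_0\chi^{-2}$ with $C_0$ large. Suppose $v\ge v_0/2$ and $|n-v|\le\chi\sqrt v$. By (7), a sum of $n$ waiting times has density at least $c/(\chi\sqrt v)$ at $v$. Summing over $n$ shows that the renewal density is at least $c$ beyond $v_0/2$. At any fixed time at least $v_0$ after a tick, the residual lifetime thus has density at least $c\,\mathbb P(1/2<T\le v_0/2)\ge c'$ on $(0,1/2)$.

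Now take the clock and a stationary copy independent of its past. Wait until both have ticked, wait a further time $v_0$, and couple the two residual lifetimes maximally. Repeat until they agree. Each round succeeds with conditional probability at least $c'/2$. The residual lifetimes have second moments at most $\frac43\mathbb ET^3$ by Lorden's inequality [16]. The coupling time therefore has second moment at most $Cv_0^2$, and Markov's inequality proves the claim.

**Concentration.** We show that for $t\ge1$,

$$
\|H_0(0,t)-F(t)\|_2\le C\chi^{-2}t^{9/10}. \tag{12}
$$

Erase all clocks with $|x|>3t$, at an exponentially small cost. Divide $(0,t]$ into $O(t^{1/5})$ slabs of length at most $t^{4/5}$, separated by gaps of length $t^{7/10}$. By order preservation, erasing all ticks in an interval $I$ changes $H_0$ by at most $2\max_{|x|\le3t}\nu_x(I)$. By (4), erasing the gaps costs $Ct^{9/10}$ in $L^2$.

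Berbee's lemma [17] states that if the law of $(X,Y)$ is at total variation distance $\epsilon$ from the product law, then $Y$ agrees with probability $1-\epsilon$ with a copy independent of $X$. Apply it successively to the slabs of each clock. This makes the slabs independent, and changes them only with probability at most

$$Ct\cdot t^{1/5}\cdot\chi^{-4}t^{-7/5}=C\chi^{-4}t^{-1/5}.$$

Both versions of $H_0$ are at most $Ct$ up to exponential tails, so the cost in $L^2$ is $C\chi^{-2}t^{9/10}$. For independent slabs, the Efron–Stein inequality bounds the variance by $Ct^{1/5}t^{8/5}$. This proves (12).

Apply (12) on a grid of spacing about $t^{14/15}$ and use the Lipschitz bound between grid points. There are $O(t^{1/15})$ grid points, so

$$
\mathbb E\max_{|y|\le16t}|H_y(0,t)-F(t)|\le C\chi^{-2}t^{14/15}. \tag{13}
$$

**The limit.** By (11) and (13), $|F(2t)-2F(t)|\le C\chi^{-2}t^{14/15}$. For each $t\ge1$, the sequence $F(2^kt)/(2^kt)$ therefore has a limit, which we call $2j(\rho)$, and

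$$
|F(t)/t-2j(\rho)|\le C\chi^{-2}t^{-1/15}. \tag{14}
$$

By (10), $F$ is continuous, concave and even in $m$, and the uniform limit inherits these properties. A straight path in (10) gives $2j\le(1-|m|)/\langle T_r\rangle$.

On the torus take $m=1-2N/L$. The initial heights differ from a linear profile by a bounded amount, and (9) preserves this bound. Thus $2j(L,N)$ is the growth rate of $\max_xH_x(0,t)$. This quantity is subadditive and the clocks are mixing, so Kingman's theorem gives a deterministic limit. The torus version of (11) and the ergodic theorem give, for every $t$,

$$\mathbb E\min_xH_x(0,t)\le2t\,j(L,N)\le\mathbb E\max_xH_x(0,t).$$

Choose $t\in(L/16,L/8]$ from the doubling sequence. Paths then fail to detect the periodicity except with exponentially small probability, so (12) and (13) hold on the torus. Together with (14) this gives (8). It also shows that $j$ does not depend on the doubling sequence used. ∎

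We now turn to the deterministic limit.

**Theorem 2.** *For every $u\in\mathbb R$, the limit $\Phi(u)=\lim_{a\to\infty}\Gamma^u(a)/a$ exists almost surely and is finite and deterministic. For every regular family, (1) holds uniformly in $\rho\in[0,1]$.*

Fix a regular family and $u$, and set $m=\kappa u$. Constants may now also depend on the family, on $u$ and on the exponents $p,\epsilon$ below. We use the scales

$$
s=\lfloor\chi^{-2/3}/2\rfloor,\qquad S=Rs\asymp\chi^{-0.7},\qquad \omega=\chi^{0.64}, \tag{15}
$$

where $R\asymp\chi^{-1/30}$ is a power of two. Note that $2s\kappa\asymp\sqrt s$.

An event holds *with overwhelming probability* (w.o.p.) if it fails with probability $O(\chi^D)$ for every $D$. We write $X\prec Y$ if, for every $\epsilon>0$, $|X|\le\chi^{-\epsilon}Y$ w.o.p. Since $\chi\sqrt S\asymp\chi^{0.65}$, the inequalities of Doob and Rosenthal show that w.o.p.

$$
|\tau_x^k-\tau_x^1-(k-1)|\le\omega/2\qquad\text{for all }|x|\le4S,\ 0\le k\le2S+5. \tag{16}
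$$

Call the clocks $x$ and $x+1$ *pair $x$*. A *slip* is a tick of one of them such that the previous tick of the pair came from the same clock. Let $M_x(I)$ count the slips of pair $x$ in $I$. A waiting interval of one clock contains no tick of the other with probability $\mathbb E(T'-T)_+=g/2$. Slips therefore occur at rate exactly $g$.

A slip corresponds to a waiting interval of one clock nested in a waiting interval of the other. Equivalently, it is a sign change in $k$ of one of the sequences

$$W^i_k=\tau_{x+1}^{k+i}-\tau_x^k,\qquad i\in\mathbb Z .$$

Call pair $x$ *near* if $\tau_{x+1}^1-\tau_x^1$ is within $\omega$ of an integer. On (16), only near pairs slip in $(0,2S]$, and only $|i|\le1$ contributes. The density of $T_r$ is non-increasing and at most one. So, given all clocks up to $x$, pair $x$ is near with probability at most $6\omega$.

**Lemma 1.** *For $1\le t\le2S$ and integers $p\ge1$,*

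$$
\mathbb P\big(M_x(0,t]>0\big)\le C\chi\sqrt t,\qquad \mathbb EM_x(0,t]^p\le C\chi\, t^{(p+1)/2}. \tag{17}
$$

*Proof.* By (4) and Cauchy–Schwarz, the complement of (16) is negligible. On (16), the slips involving a tick of index zero lie in $(0,2]$. Their number is bounded and has mean at most $2g$.

The other slips are sign changes of three random walks with steps distributed as $T'-T$. Each walk starts from an independent point of density at most one. The probability of a sign change is thus at most twice the expected maximal displacement, which is $O(\chi\sqrt t)$.

From any starting point, (7) bounds the probability of a sign change at step $l$ by $Cl^{-1/2}$. By the Markov property, the number of sign changes has $p$-th moment at most $Ct^{p/2}$, uniformly in the starting point. Restarting at the first sign change gives (17). ∎

For each slip of pair $x$ at time $r$, place a mass $1/(2s\kappa)$ at the point $(x/2s,\,r/s)$. Define $\Gamma_\chi(a)$ as in (6), with these masses in place of the local times. The next lemma reduces the exclusion process to this last-passage problem.

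By time reversal and reflection, $H_0(0,S)$ has the law of $H^*=\min\{n-mx_n\}$, where the minimum is over forward tick paths from $(0,0)$ stopped at time $S$.

**Lemma 2.** *We have*

$$
H^*-2S+2s\kappa\,\Gamma_\chi(R)\prec\sqrt S . \tag{18}
$$

*Proof.* We use unscaled coordinates. Then $2s\kappa\Gamma_\chi(R)$ is the maximum, over 2-Lipschitz paths $\gamma$ from the origin, of the number of slips on $\gamma$ plus $m\gamma(S)$. We may assume (16) and that all tick paths stay in $|x|\le3S$.

**Near pairs.** Since $S\omega\asymp\chi^{-0.06}$, w.o.p. at most $\chi^{-0.07}$ pairs in the window are near. Call a near pair *crowded* if another lies within distance $S^{3/4}$, and *isolated* otherwise. Scanning from left to right, each near pair is followed within that distance by another with conditional probability $O(\omega S^{3/4})=O(\chi^{0.115})$. By binomial domination the number of crowded pairs is $\prec1$.

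Lemma 1, stationarity and a union bound give $M_x(I)\prec\sqrt{|I|}$, simultaneously for all intervals $I\subset(0,2S]$ with $|I|\ge1$. In particular, the total number of slips of crowded pairs is $\prec\sqrt S$.

**Levels.** Set $V_0=0$. Let $V_{x+1}-V_x$ equal $\frac12$ if $\tau_x^1<\tau_{x+1}^1$, and $-\frac12$ otherwise. These increments are centred and 1-dependent, so $\max|V_x|\prec\sqrt S$ by Hoeffding's inequality. Give the tick $\tau_x^k$ the *level* $k+V_x$. By (16), level and time differ by $\prec\sqrt S$.

Let $D_x(r)=\nu_{x+1}(0,r]-\nu_x(0,r]$. At a tick $r$ of pair $x$ define

$$A_x(r)=\tfrac12\big(D_x(r-)+D_x(r)\big)+V_{x+1}-V_x .$$

This vanishes at the first tick of the pair. Afterwards it falls by one at each slip of clock $x$, rises by one at each slip of clock $x+1$, and is otherwise constant. Also $|A_x|\le5$ by (16).

A step from $x$ to $x+1$ at time $r$ changes the level by $D_x(r)+1+V_{x+1}-V_x=\frac12+A_x(r)$. Similarly, a step from $x+1$ to $x$ changes it by $\frac12-A_x(r)$. Let step $k$ of a tick path cross pair $e_k$ in direction $\varepsilon_k=\pm1$. Summing the level changes gives, uniformly over paths,

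$$
2S-n-\Sigma\prec\sqrt S,\qquad \Sigma=2\sum_{k=1}^n\varepsilon_kA_{e_k}(r_{k-1}). \tag{19}
$$

Successive crossings of the same pair, at times $t_1<\dots<t_l$, alternate in direction. Their contribution to $\Sigma$ is therefore

$$
\varepsilon_1A_x(t_1)+\varepsilon_lA_x(t_l)+\sum_{i<l}\varepsilon_i\big(A_x(t_i)-A_x(t_{i+1})\big)\le M_x(t_1,t_l]+10 . \tag{20}
$$

Suppose the path *bounces*, meaning that it crosses this pair at every step. Then each term of the sum equals $M_x(t_i,t_{i+1}]$, and the contribution is at least $M_x(t_1,t_l]-10$.

Fix a small $\epsilon>0$ and put $w=\chi^{-\epsilon}\sqrt S$. A straight stretch of $d$ steps changes the level by $d/2+O(\chi^{-0.07})$. So w.o.p. every such stretch takes a time within $w$ of $d/2$. Consequently every tick path needs time at least $d/2-w$ to cover a distance $d$.

**From tick paths to Lipschitz paths.** List the crossings of isolated pairs by a tick path, and group consecutive crossings of the same pair into *visits*. By the travel time bound there are $O(S^{1/4})$ visits. By (20), $\Sigma$ is at most the number of slips of the visited pairs during their visits, plus an error $\prec\sqrt S$.

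Discard visits shorter than $2w$, and remove the first $2w$ units of time from the others. The number of slips lost is $\prec S^{1/4}\sqrt w\le w$. By the travel time bound, the trimmed visits lie on a 2-Lipschitz path from the origin that ends within $O(w)$ of $x_n$. With (19), this shows that $2S-H^*$ exceeds $2s\kappa\Gamma_\chi(R)$ by at most an error $\prec w$.

**From Lipschitz paths to tick paths.** Take an optimal 2-Lipschitz path $\gamma$ and ignore its slips at crowded pairs. The remaining slips form $O(S^{1/4})$ visits to isolated pairs, which we trim in the same way.

Let a tick path go straight to each retained pair in turn and bounce there until the visit ends. It arrives before each trimmed visit begins, because its travel time exceeds half the distance by at most $w+O(1)$. After the last visit it heads straight for $\gamma(S)$, and bounces there if time remains. It ends within $O(w)$ of $\gamma(S)$.

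Each bouncing stretch contributes to $\Sigma$ at least the number of slips in its trimmed visit, up to $O(1)$. The straight stretches contribute $O(S^{1/4}\chi^{-0.07})=o(\sqrt S)$ in total. This gives the reverse inequality with an error $\prec w$. Since $\epsilon$ is arbitrary, (18) follows. ∎

Slips of one pair are strongly correlated in time. We therefore control $\Gamma_\chi$ using only the independence of different clocks. Write $f_\chi(a)=\mathbb E\Gamma_\chi(a)$.

**Lemma 3.** *For $p\ge2$ and positive integers $a,b$,*

$$
\begin{aligned}
\|\Gamma_\chi(a)-f_\chi(a)\|_p&\le Ca^{4/5} &&\text{if }a\le2R,\\
|f_\chi(a+b)-f_\chi(a)-f_\chi(b)|&\le C(a+b)^{5/6} &&\text{if }a+b\le R .
\end{aligned}\tag{21}
$$

*Proof.* By (17), the mass of one pair during a unit of scaled time has every moment $O(1/s)$. A unit box contains $O(s)$ pairs. Rosenthal's inequality, applied to even and odd pairs separately, shows that all moments of its mass are bounded.

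During each unit of time a path meets at most three out of $O(a)$ possible boxes. Using a high moment to bound the largest box mass, we find for every $\epsilon>0$

$$\|\Xi\|_p\le Ca^{1+\epsilon},\qquad 0\le f_\chi(a)-f_\chi(a-1)\le Ca^{\epsilon},$$

where $\Xi$ is the mass collected by an optimal path for $\Gamma_\chi(a)$. Let $M^*$ be the largest mass of a single accessible pair up to time $a$. Summing (17) over pairs gives $\mathbb E(M^*)^p\le Ca^{(p+3)/2}$ for all integers $p$. Hence $\|M^*\|_p\le Ca^{1/2+\epsilon}$.

We now use [18, Theorems 2 and 4]. Let $Y$ be a function of independent variables $X=(X_i)$, and let $Y_i'$ be its value after resampling $X_i$. If $Y-Y_i'\le U$ for all $i$, with $U$ a function of $X$, then

$$
\|Y-\mathbb EY\|_p\le C_p\Big(\Big\|\sum_i\mathbb E\big[(Y-Y'_i)_+^2\mid X\big]\Big\|_{p/2}^{1/2}+\|U\|_p\Big). \tag{22}
$$

Let $c_x$ be the mass that the optimal path collects from pair $x$. Resampling clock $x$ lowers $\Gamma_\chi(a)$ by at most $c_{x-1}+c_x\le2M^*$. Moreover $\sum_x(c_{x-1}+c_x)^2\le4M^*\Xi$. So (22) gives the bound $Ca^{3/4+\epsilon}$, which proves the first inequality.

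For the second, let $\Gamma_\chi(y;r,r')$ be the optimum over paths from $(y,r)$ to time $r'$, with reward $u$ per unit of displacement. The difference $\Gamma_\chi(a+b)-\Gamma_\chi(a)$ lies between the minimum and the maximum of $\Gamma_\chi(y;a,a+b)$ over $|y|\le a$. If $i$ is an integer nearest to $y$, then

$$\Gamma_\chi(i;a+1,a+b)-|u|\le\Gamma_\chi(y;a,a+b)\le\Gamma_\chi(i;a-1,a+b)+|u| .$$

The outer variables have the laws of $\Gamma_\chi(b-1)$ and $\Gamma_\chi(b+1)$. Apply the first inequality with $p=30$ to the $2a+1$ values of $i$. The expected largest deviation from the mean is at most $Ca^{1/30}b^{4/5}\le C(a+b)^{5/6}$. The bound on the increments of $f_\chi$ completes the proof. ∎

**Lemma 4.** *For fixed $a$, $\Gamma_\chi(a)$ converges in distribution to $\Gamma^u(a)$.*

*Proof.* Consider first a single pair. On (16), a sign change of $W^{\pm1}$ requires one first tick to lie within $2\omega$ of $0$ and the other within $2\omega$ of $1$. This has probability $O(\omega^2)$. Slips involving index zero have probability $O(\chi)$. Both are $o(1/s)$, so only $W^0$ matters.

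Put $\xi=2sW^0_1$. Its density, multiplied by $2s$, equals

$$\int_0^\infty\mathbb P(T>r)\,\mathbb P(T>r+|\xi|/2s)\,dr .$$

This is at most one and tends to one for each $\xi$.

Given $\xi$, the walk $W^0/(\sqrt2\chi)$ has symmetric steps $\zeta$ of unit variance. It starts at $z\sim\xi\sqrt s$, because $8s^3\chi^2\to1$. From position $y$ it changes sign with probability $\pi(y)=\mathbb P(\zeta>|y|)$, where $\int\pi=\mathbb E|\zeta|$ and $\int|y|\pi=\frac12$. By (7), a sign change at step $l$ has probability

$$\mathbb E|\zeta|\,l^{-1/2}\varphi(z/\sqrt l)+O(1/l),$$

uniformly in $z$. The absolute position after that step, multiplied by the indicator of the sign change, has mean $O(l^{-1/2})$. Since $\varphi$ is Lipschitz, we can iterate using the Markov property. Sign changes at steps $l_1,\ l_1+l_2,\ \dots,\ l_1+\dots+l_p$ have joint probability

$$
\Big[\varphi(z/\sqrt{l_1})\,\varphi(0)^{p-1}+O\big(\max_il_i^{-1/2}\big)\Big]\prod_{i=1}^p\frac{\mathbb E|\zeta|}{\sqrt{l_i}} . \tag{23}
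$$

Now $\sqrt s\,\mathbb E|\zeta|=g\sqrt s/(\sqrt2\chi)\sim2s\kappa$, and step $l$ occurs at time $l+O(1)$. Sums of (23) are dominated Riemann sums. They show that the joint moments of the scaled sign change counts converge to Kac's formula for the local time at zero of Brownian motion started at $\xi$. These moments determine the law. The cumulative masses are monotone and the limit is continuous, so convergence in law holds in the uniform topology.

By Kolmogorov's inequality, a sign change has probability at most $Ca/\xi^2$, so we may integrate over $\xi$. Thus $2s$ times the law of the mass process of one pair converges, away from the zero process, to the measure of $\Lambda$ under $\mathbb W$.

There are $2s$ pairs per unit length and they are 1-dependent. Two adjacent pairs both slip with probability $O(\omega^2)=o(1/s)$. By Poisson approximation for locally dependent events [19], the lines in $[-a,a]$ with mass above any $\epsilon>0$ converge to those of the Poisson process in (6). By (17) the expected number of lines with positive mass is bounded, so the remaining lines have expected total mass $O(\epsilon)$.

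Finally, the optimum in (6) is continuous at any configuration of finitely many distinct lines with continuous cumulative masses. Indeed, a path switches between lines a bounded number of times. Trimming each visit slightly makes it feasible for any nearby configuration, at a small cost. The lemma follows on letting $\epsilon\to0$. ∎

*Proof of Theorem 2.* By Lemma 4 and the moment bounds, $f_\chi(a)\to f(a)=\mathbb E\Gamma^u(a)$, and (21) holds in the limit model for all $a,b$. A non-negative sequence that is subadditive up to an error $C(a+b)^{5/6}$ has a finite limit $f(a)/a\to\Phi(u)$, by the theorem of de Bruijn and Erdős [20]. The concentration bound, the Borel–Cantelli lemma and monotonicity in $a$ give $\Gamma^u(a)/a\to\Phi(u)$ almost surely.

For a power of two $a\le R$, repeated doubling in (21) gives $|f_\chi(R)/R-f_\chi(a)/a|\le Ca^{-1/6}$. Letting $\chi\to0$ and then $a\to\infty$, we obtain $f_\chi(R)/R\to\Phi(u)$. By Lemmas 2 and 3,

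$$\frac{H_0(0,S)}{2S}-1+\kappa\frac{f_\chi(R)}R\prec\kappa R^{-1/5}.$$

Take a multiple $t\asymp\chi^{-45}$ of $S$ and use (11) with intervals of length $S$. It involves polynomially many translates of $H_0(0,S)$, so the last estimate holds for all of them simultaneously. By (4) the exceptional event is negligible in expectation. Hence $F(t)/2t=1-\kappa\Phi(u)+o(\kappa)$. The error in (14) is $O(\chi)=o(\kappa)$, which proves (1) for fixed $u$.

It remains to prove uniformity. By Theorem 1, $(1-j)/\kappa-u$ is convex and non-negative on $0\le u\le1/\kappa$, and vanishes at the right end. It is therefore non-increasing. Its pointwise limit $\Phi(u)-u$ is continuous and tends to zero by Theorem 3 below, whose proof uses only the almost sure limit established above. Monotone functions with such a limit converge uniformly. Negative $u$ follows by symmetry. ∎

The shape of $\Phi$ is controlled by a symmetry of the limit model.

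**Theorem 3.** *The function $\Phi$ is even and convex, and $\Phi(u)^2(\Phi(u)-u)$ is non-increasing for $u\ge0$. For all $u$,*

$$
\tfrac12\le\Phi(u)^2\big(\Phi(u)-|u|\big)\le\Phi(0)^3 . \tag{24}
$$

*In particular $\Phi(0)\ge2^{-1/3}$, and $u^2(\Phi(u)-|u|)$ has a finite limit, at least $\frac12$, as $|u|\to\infty$.*

*Proof.* Symmetry, convexity and $\Phi(u)\ge|u|$ follow from (6). For a path of duration $a$, write $y=\gamma(a)$ and $w=a-y$. In these coordinates the Lipschitz condition reads $dw\ge0$ and $dw+2\,dy\ge0$.

Let $\mathcal D$ be the set of $(\phi,\psi)$ for which $\mathcal L(\gamma)-\phi w-\psi y$ is almost surely bounded above, over paths of all finite durations. The supremum equals $\sup_a\{\Gamma^{\phi-\psi}(a)-\phi a\}$. Hence

$$\phi>\Phi(\phi-\psi)\ \Longrightarrow\ (\phi,\psi)\in\mathcal D\ \Longrightarrow\ \phi\ge\Phi(\phi-\psi).$$

For $0<\alpha\le1$, apply the map $(y,w)\mapsto(y',w')=(\alpha y,\alpha^{-2}w)$ and divide each Brownian motion by $\alpha$. On each line this is Brownian scaling followed by a time shift. The factors $\alpha$ in position and $\alpha^{-1}$ in Brownian value cancel in the intensity, so the law of the Poisson process is preserved. Local times are divided by $\alpha$. Admissible paths remain admissible, since $\alpha^{-2}dw+2\alpha\,dy\ge\alpha(dw+2\,dy)$. Moreover

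$$\mathcal L-\alpha^{-1}\phi w-\alpha^2\psi y=\alpha(\mathcal L'-\phi w'-\psi y').$$

So $(\phi,\psi)\in\mathcal D$ implies $(\phi/\alpha,\alpha^2\psi)\in\mathcal D$.

Given $0\le u_1<u_2$, take $\phi>\Phi(u_1)$ and $\psi=\phi-u_1$. Choose $\alpha\le1$ with $\phi/\alpha-\alpha^2\psi=u_2$. Then $\Phi(u_2)\le\phi/\alpha$, and hence $\Phi(u_2)^2(\Phi(u_2)-u_2)\le\phi^2\psi$. Letting $\phi\downarrow\Phi(u_1)$ proves monotonicity and the upper bound in (24).

For the lower bound, fix $\phi>0$ and let a path move right at unit speed. On reaching line $i$ at time $r$, it waits for a time $v\ge0$ that maximizes $\Lambda_i(r,r+v]-\phi v$. Suppose $B_i(r)=\xi$. By Lévy's theorem the gain has the law of $(X-|\xi|)_+$. Here $X$ is the maximum of a standard Brownian motion with drift $-\phi$, which is exponential with rate $2\phi$.

The arrival time at a position depends only on the lines to its left, and $\mathbb W$ is shift invariant. The gains therefore form a compound Poisson process in $y$, with mean per unit length

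$$\int_{\mathbb R}\frac{e^{-2\phi|\xi|}}{2\phi}\,d\xi=\frac1{2\phi^2}.$$

By the law of large numbers, $(\phi,\psi)\in\mathcal D$ forces $\psi\ge1/(2\phi^2)$. For $u\ge0$, take $\psi=\phi-u$ and let $\phi\downarrow\Phi(u)$. ∎

We can now compare with the three predictions of [6] described in the introduction.

**The exponent.** By Theorems 2 and 3, the maximal current satisfies

$$
1-j(1/2)\sim\frac{\Phi(0)}2\,\frac g\chi\,\chi^{1/3},\qquad 2^{-1/3}\le\Phi(0)<\infty . \tag{25}
$$

In [6] the temporal correlation length is $\theta=1/\chi$. The spatial one is $\ell=2q/(1-2q)$, where $q=\langle T_r\rangle j$ is evaluated at $\rho=1/2$. So (25) gives $\ell\sim\frac{2\chi}{g\Phi(0)}\theta^{1/3}$. This proves the proposed scaling and determines how its amplitude depends on the law.

**The shape.** The Gibbs measure of [6] gives weight $e^\beta$ to each particle followed by a hole. The probability $q$ of this pattern satisfies $q^2=e^\beta(\rho-q)(1-\rho-q)$, that is,

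$$
(1-2q)^2=(1-2\rho)^2+4q^2e^{-\beta},\qquad 2q=(1+\chi^2)j . \tag{26}
$$

Matching (25) forces $e^{-\beta/2}\sim\kappa\Phi(0)$. The scaling function of (26) is then $\sqrt{u^2+\Phi(0)^2}$. Its excess over $|u|$ decays like $|u|^{-1}$, whereas the true excess decays like $u^{-2}$. Thus no choice of $\beta=\beta(\chi)$ reproduces the diagram with error $o(\kappa)$.

**The dependence on moments.** Compare a Gamma law with a delayed exponential of the same mean and variance. By (25), the ratio of their values of $1-j(1/2)$ tends to $2/\sqrt\pi\approx1.13$. The difference between them persists at leading order.

Matching more moments does not remove this effect. Let $Z$ be uniform on $[-\sqrt3,\sqrt3]$, and add to its density $\epsilon$ times the Legendre polynomial of degree $k+1$ on that interval, with $k\ge2$. For small $|\epsilon|$ this defines regular families with identical first $k$ moments. If $F_Z$ is the distribution function, then $g/\chi=2\int F_Z(1-F_Z)$ is a strictly concave quadratic in $\epsilon$, and so is not constant. Hence no finite set of moments determines the amplitude in (25).

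## 4. Discussion

The exponent $1/3$ was attributed in [6] to KPZ scaling. Our derivation uses no KPZ exponent. It balances ballistic propagation against the diffusive phase difference of two neighbouring clocks. The Gini mean difference appears because it is the rate at which these clocks fail to alternate.

Theorem 2 is asymptotic and gives no rate of convergence. It does not conflict with the good fits reported in [6] at moderate $\chi$. The value of $\Phi(0)$ remains open. For fixed $\chi$ we have proved only the upper bound $j'(0)\le1/\langle T_r\rangle$ on the slope predicted there. Theorem 1 covers Pareto laws with $\delta>2/3$, so it does not reach the condensation regime of [3].

Clocks attached to particles also admit a representation like (10), but the paths move in only one direction along the particle labels. They cannot bounce across a pair, and the argument for Lemma 2 does not apply. How noise rounds off the frozen shuffle diagram of [21] is a separate question.

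In summary, the site-based model has a concave fundamental diagram. Near the deterministic limit it is described by a single universal function, and the waiting time law enters only through $\mathbb E|T-T'|/\mathrm{Var}(T)^{1/3}$.
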